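\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\Hm}{{\cal H}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{{\bf ENTIRE NONLINEAR SOLUTIONS OF\\ EXTENDED ELECTRODYNAMICS}:\\
A global Kerr theorem and the sign of the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donev and Tashkova [1] proved that a vacuum solution of {\it Extended
Electrodynamics} has zero invariants wherever it violates Maxwell's equations.
We determine the global form of such solutions. If a $C^1$ solution on
Minkowski space is nonlinear outside a set of zero three-dimensional measure,
then either its rays are parallel, or their twist has one sign and their
direction extends holomorphically to the whole future or past tube. No decay
or growth condition is imposed, and the size of the exceptional set is sharp.
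The same alternative holds for every real analytic nonlinear solution, and for
every shear-free null geodesic congruence that fills Minkowski space. A
converse is proved, and the {\it sign of the twist} is shown to be the only
deformation invariant of the non-parallel congruences.
\end{abstract}

\section{General form of the equations}

The vacuum equations of {\it Extended Electrodynamics} (EED) studied in [1] are
\begin{equation}\label{eed}
\begin{gathered}
F_{\mu\nu}(\delta F)^\nu=0,\qquad (*F)_{\mu\nu}(\delta *F)^\nu=0,\\
F_{\mu\nu}(\delta *F)^\nu+(*F)_{\mu\nu}(\delta F)^\nu=0 .
\end{gathered}
\end{equation}
We consider $C^1$ solutions on Minkowski space $M$, with coordinates $t$ and
${\bf r}=(x,y,z)$. A solution is {\it nonlinear} at a point if $\delta F$ and
$\delta *F$ are not both zero there, and {\it null} if
$F_{\mu\nu}F^{\mu\nu}=(*F)_{\mu\nu}F^{\mu\nu}=0$. The main result of [1] is
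that nonlinear implies null. It is also shown there that the energy moves along
straight lines. In [1] and in the later review [2] these lines are then taken
to be parallel, which does not follow. We shall find out which families of
lines do occur on the whole of $M$.

Put $u=t-z$, $v=t+z$, $w=x+iy$ and
$\Box=\partial_u\partial_v-\partial_w\partial_{\bar w}$. For one choice of the
sign, $\F=F\pm i*F$ has the form
\[
\F=\varphi_0\,du\wedge dw-\varphi_1(du\wedge dv+d\bar w\wedge dw)
+\varphi_2\,d\bar w\wedge dv .
\]
The field is null when $I=\varphi_0\varphi_2-\varphi_1^2$ vanishes. The form
$\delta\F$ is a constant multiple of $*d\F$, and Maxwell's equations $d\F=0$
read
\begin{equation}\label{max}
\partial_{\bar w}\varphi_j+\partial_u\varphi_{j+1}=0,\qquad
\partial_v\varphi_j+\partial_w\varphi_{j+1}=0,\qquad j=0,1.
\end{equation}
The sum of the first two equations (\ref{eed}) is the conservation law for the
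Maxwell energy-momentum tensor $Q$. Their difference and the third equation
make up one complex equation. Thus (\ref{eed}) is equivalent to
\begin{equation}\label{cx}
\F_{\mu\nu}(\delta\F)^\nu=0,\qquad \partial_\nu Q^{\mu\nu}=0 .
\end{equation}
Where $I\neq0$ the matrix $\F_{\mu\nu}$ is invertible, so $d\F=0$. This is the
result of [1].

Let $F$ be null, and let $D=\{F\neq0\}$. On $D$ we have $\varphi_j=f\zeta^j$,
that is,
\[
\F=f\,\alpha\wedge\beta,\qquad \alpha=du-\zeta\,d\bar w,\quad
\beta=dw-\zeta\,dv .
\]
Here $\zeta$ takes values in the Riemann sphere; a rotation of the axes makes
it zero at any chosen point. It is the stereographic coordinate of the
direction of the energy flow,
\[
{\bf n}=(2\,\re\zeta,\ 2\,\im\zeta,\ 1-|\zeta|^2)/(1+|\zeta|^2).
\]
We set
\[
L_1=\partial_{\bar w}+\zeta\partial_u,\quad L_2=\partial_v+\zeta\partial_w,\quad
k=L_2+\bar\zeta L_1,\quad \rho=\bar L_1\zeta .
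\]
The vector $k$ is real, null and proportional to $(1,{\bf n})$. Its integral
curves are the {\it rays}. We write $H(p)$ for the null hyperplane through $p$
orthogonal to $k(p)$, and call $\omega=-{\bf n}\cdot\mathrm{rot}\,{\bf n}$ the
{\it twist}.

The first proposition is preparatory. It adapts the classical arguments of
Mariot, Robinson and Sachs [3, Ch.~7]; see [4] for the related theory of null
force-free fields.

\vskip 0.4cm
{\bf Proposition 1.} {\it For a null field, the equations (\ref{eed}) on $D$
are equivalent to
\begin{gather}
L_1\zeta=L_2\zeta=0,\label{sf}\\
\partial_\mu(|f|^2k^\mu)=0.\label{en}
\end{gather}
The rays are straight. Along a ray $p+sk$, in axes where $\zeta(p)=0$,
\begin{equation}\label{ray}
\rho(s)=\frac{\rho(0)}{1+s\rho(0)},\qquad |f(s)|=\frac{|f(0)|}{|1+s\rho(0)|}.
\end{equation}
If the solution is null on all of $M$, then $D$ is a disjoint union of complete
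straight rays, and $\rho=0$ wherever $\omega=0$.}

{\bf Proof}. The first equation (\ref{cx}) says that
$\alpha\wedge d\F=\beta\wedge d\F=0$. The coframe $(\alpha,\beta,d\bar w,dv)$
is dual to $(\partial_u,\partial_w,L_1,L_2)$, so these two 4-forms are nonzero
multiples of $fL_2\zeta$ and $fL_1\zeta$. This gives (\ref{sf}). Hence
$k\zeta=0$ and the rays are straight. Since $Q^{\mu\nu}$ is a constant multiple
of $|f|^2k^\mu k^\nu$, the second equation (\ref{cx}) becomes (\ref{en}).

Apply $\partial_w$ to the identity $\zeta(p+sk(p))=\zeta(p)$ at a point where
$\zeta=0$. There $\partial_wk=\rho\,\partial_w$, and we get
$\rho(s)(1+s\rho(0))=\rho(0)$. In particular $1+s\rho(0)\neq0$. As
$\partial_\mu k^\mu=2\,\re\rho$, equation (\ref{en}) gives the second formula
(\ref{ray}). By that formula $F$ cannot tend to zero at a finite $s$, so the
rays of a solution that is null on $M$ never leave $D$. Then $1+s\rho\neq0$ for
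all real $s$, and $\rho$ is either zero or non-real. Finally,
$\omega=-4\,\im\rho$ where $\zeta=0$. \hfill$\blacksquare$

\vskip 0.4cm
Equations (\ref{sf}) say that the rays form a {\it shear-free} null geodesic
congruence. In arbitrary axes $\omega=-4\,\im\rho/(1+|\zeta|^2)$. The equations
also make sense for complex $t,x,y,z$, with $\bar w$ standing for $x-iy$. Let
\[
T_\pm=\{(t,{\bf r})\in\mathbb{C}^4:\ \pm\,\im t>|\im{\bf r}|\}
\]
be the future and past tubes, and let $\Hm^d$ be the Euclidean $d$-dimensional
Hausdorff measure. Our main result is the following.

\vskip 0.4cm
{\bf Theorem.} {\it Let $F$ be a $C^1$ solution of (\ref{eed}) on $M$ with one
of these properties:
\begin{enumerate}
\item[(a)] $F$ is nonlinear outside a set of zero $\Hm^3$-measure;
\item[(b)] $F$ is real analytic and is nonlinear at one point;
\item[(c)] $F$ is $C^2$, has no zeros on the hyperplane $t=0$, and is nonlinear
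on a dense subset of that hyperplane;
\item[(d)] $F$ is null and its zero set has zero $\Hm^3$-measure.
\end{enumerate}
Then $F$ is null on all of $M$, and it is of exactly one of three types $\chi$.

$\chi=0$: the direction ${\bf n}$ is constant.

$\chi=\pm1$: $\pm\omega\geq0$ throughout $D$, $\omega\not\equiv0$, and there is
a nonconstant holomorphic solution $\zeta:T_\pm\to\mathbb{CP}^1$ of (\ref{sf})
such that $\zeta(t\pm i\varepsilon,{\bf r})\to\zeta(t,{\bf r})$ in
$C^1_{\rm loc}(D)$ as $\varepsilon\downarrow0$.

The same alternative holds for every $C^1$ solution
$\zeta:M\to\mathbb{CP}^1$ of (\ref{sf}).}

\vskip 0.4cm
Case (a) contains the assumption $\delta F\neq0$, $\delta *F\neq0$ of [1],
imposed at every point. The $F$-adapted coordinates of [1] exist precisely when
$\chi=0$. Case (d) includes all null Maxwell fields without zeros, of finite or
infinite energy. The converse and the sharpness are treated in Section 4.

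The closest earlier results known to us are local. The Kerr theorem
[3, \S7.4] describes a germ of an analytic shear-free congruence by a germ of a
complex surface in $\mathbb{CP}^3$. Smooth congruences correspond to CR
submanifolds [5], [6], [7]. If the twist is assumed not to vanish, Lewy
extension gives a one-sided piece of complex surface of uncontrolled size
[5], [7]. None of this restricts the sign of the twist or reaches the whole
tube. The Euclidean counterpart of our theorem is due to Salamon and Viaclovsky
[8]: a $C^1$ orthogonal complex structure on the complement of a closed
$\Hm^1$-null subset of $\mathbb{R}^4$ is conformally constant. Recently Allout,
Boukholkhal, Messaci and Zeghib [9] asked for a classification of global null
geodesic foliations, and proved that in $2+1$ flat dimensions they are
parallel. We answer the shear-free case in $3+1$ flat dimensions. Their
examples ${\bf n}=(0,\cos\vartheta(x),\sin\vartheta(x))$ show that, when shear
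is allowed, the twist can change sign freely.

\section{General properties of the entire solutions}

Let $F$ be a null solution on $M$. Denote by $D'\supset D$ the open set of
points having a neighbourhood in which $D$ is dense and to which ${\bf n}$
extends as a $C^1$ field. Equations (\ref{sf}) hold on $D'$. The set
\[
N=\{p\notin D':\ d\F(p)=0\}
\]
is closed. We call the null solution {\it entire} if $\Hm^3(N)=0$. The theorem
will be proved for all entire solutions.

\vskip 0.4cm
{\bf Proposition 2.} {\it In each of the cases (a)--(d) the solution is null
and entire. In case (c) it has no zeros in $M$.}

{\bf Proof}. Case (d) is clear. In case (a), $I$ vanishes on a dense set, and
$N\subset\{d\F=0\}$. In case (b), $I$ vanishes on an open set, hence on $M$.
Choose axes with $\varphi_0\not\equiv0$. Near each point
$\zeta=\varphi_1/\varphi_0$ is a quotient of coprime holomorphic functions.
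Their common zeros form a set of complex dimension at most 2, whose real points
have zero $\Hm^3$-measure. All other real points belong to $D'$.

In case (c) we derive a differential inequality for $I$. (For Maxwell fields
the persistence of the null condition is studied in [10], [11].) On the open
set $I\neq0$ equations (\ref{max}) hold. With
$\partial'=(\partial_u,\partial_w)$ and
$\partial''=-(\partial_{\bar w},\partial_v)$, they give vectors
$g_0,\dots,g_3\in\mathbb{C}^2$ such that $\partial'\varphi_j=g_j$ and
$\partial''\varphi_j=g_{j+1}$, and they imply $\Box\varphi_j=0$. Therefore
\begin{gather*}
\partial'I=\varphi_2g_0-2\varphi_1g_1+\varphi_0g_2,\qquad
\partial''I=\varphi_2g_1-2\varphi_1g_2+\varphi_0g_3,\\
\Box I=3\det(g_1,g_2)-\det(g_0,g_3).
\end{gather*}
Near any point where $F\neq0$ we may assume $\varphi_0\neq0$. Put
$\nu=\varphi_1/\varphi_0$. Up to terms $O(|I|+|dI|)$, the first line gives
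\[
g_2=2\nu g_1-\nu^2g_0,\qquad g_3=3\nu^2g_1-2\nu^3g_0 ,
\]
and for these values the two terms of $\Box I$ cancel. Hence
\begin{equation}\label{wi}
|\Box I|\leq C(|I|+|dI|)
\end{equation}
on the set $I\neq0$, with $C$ locally bounded on $\{F\neq0\}$. The inequality
passes to the closure of that set in $\{F\neq0\}$, and is trivial off the
closure.

On $t=0$ we have $I=0$ and $dI=0$, because the nonlinear points form an open
subset of $M$. Suppose $F$ has a zero with $t>0$. Take a closed backward light
cone with base in $t=0$ that contains it, and let $t_*>0$ be the earliest time
of a zero in this cone. The energy inequality for (\ref{wi}) gives $I=0$ in the
part $t<t_*$ of the cone. The ray through an interior point of that part can be
followed back to the base, where $1/|F|$ and $\rho$ are bounded. By
(\ref{ray}), $|F|$ has a positive lower bound in this part, which contradicts
the choice of $t_*$. The same argument works for $t<0$. So $F$ has no zeros,
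and (\ref{wi}) gives $I\equiv0$. \hfill$\blacksquare$

\vskip 0.4cm
{\bf Proposition 3.} {\it The direction ${\bf n}$ of a null solution extends
continuously to $M\setminus N$. Near a point $p\notin D'\cup N$, the zeros of
$F$ lie on a $C^1$ hypersurface transversal to $H(p)$.}

{\bf Proof}. At such a point $\F=0$ and $d\F\neq0$. Regard $\F$ as a map into
$\mathbb{C}^3$, equipped with the nondegenerate quadratic form $I$. The image
of its derivative at $p$ is a real subspace of isotropic vectors. These are
then mutually orthogonal, so they lie on one complex line. Thus the derivative
is $\ell\otimes\F_1$, with $\ell\neq0$ a complex covector and $\F_1\neq0$ null.

Differentiating $I=0$ shows that $\F$ is orthogonal to $\partial_\mu\F$
everywhere. Every limit of $\F/|\F|$ at $p$ is therefore isotropic and
orthogonal to $\F_1$, hence proportional to $\F_1$. So ${\bf n}$ has a limit at
$p$, the direction of $\F_1$.

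We have $\ell\wedge\F_1=d\F(p)\neq0$, whereas the covector
$\alpha-\bar\zeta\beta$ defining $H(p)$ has zero exterior product with $\F_1$.
So some real component $\sigma$ of $\F$ has $d\sigma(p)\neq0$ on $H(p)$, and
$\sigma=0$ is the required hypersurface. In particular $D$ is dense in
$M\setminus N$, and the limits of ${\bf n}$ define a continuous extension.
\hfill$\blacksquare$

\vskip 0.4cm
Two standard facts are used next. A closed $\Hm^{d-1}$-null set does not
disconnect a convex open subset of $\mathbb{R}^d$. By Eilenberg's inequality
[12, 2.10.25], an $\Hm^3$-null set meets almost every level set of a real $C^1$
function in an $\Hm^2$-null set.

\vskip 0.4cm
{\bf Proposition 4.} {\it An entire solution with $\omega\equiv0$ has constant
direction.}

{\bf Proof}. By Proposition 1, $\rho=0$ on $D$ and so on $D'$. Together with
(\ref{sf}) this says that $d\zeta$ vanishes on $H(p)$ at each $p\in D'$. We
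claim that, for every $p\notin N$, $\zeta$ is constant near $p$ on $H(p)$.

Let $\zeta(p)=0$, so that $H(p)$ is a level set of $u$. If $p\in D'$, then
\[
\partial_{\bar w}\zeta=-\zeta\partial_u\zeta,\qquad
\partial_w\zeta=-\bar\zeta\partial_u\zeta,\qquad
\partial_v\zeta=-\zeta\partial_w\zeta
\]
near $p$, and Gronwall's inequality proves the claim. Consequently $\zeta$ is
constant on the component of $H(p)\cap D'$ containing $p$. If $p\notin D'$,
take $\sigma$ from the proof of Proposition 3 and a vector $e$ tangent to
$H(p)$ with $d\sigma(e)>0$. Put $p_j=p+e/j$, and choose $e_j\to e$ tangent to
$H(p_j)$. For a small $s_0$ and all large $j$, the segments $p_j+se_j$,
$0\leq s\leq s_0$, lie in $\{\sigma>0\}\subset D$, so $\zeta$ is constant on
each. In the limit $\zeta=0$ on the segment $p+se$. The part $\sigma>0$ of a
suitable neighbourhood of $p$ in $H(p)$ is connected, so $\zeta=0$ there. The
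part $\sigma<0$ is treated in the same way, and the claim follows by
continuity. Thus $\zeta$ is constant on the component of $H(p)\setminus N$
containing $p$.

Suppose now that $d\zeta\neq0$ at a point of $D'$, taken as the origin. Then
$\partial_t\zeta\neq0$ there. For small $\tau$ the curve
${\bf n}(\tau)={\bf n}(\tau,0)$ is injective, and we choose axes with
${\bf n}(0)$ along $z$ and ${\bf n}'(0)\neq0$ along $x$. Consider
\[
H_\tau=\{t-{\bf n}(\tau)\cdot{\bf r}=\tau\},\qquad
P_\tau=H_\tau\cap\{{\bf n}'(\tau)\cdot{\bf r}=-1\}.
\]
The 2-plane $P_\tau$ contains the null direction $(1,{\bf n}(\tau))$ and cuts
$H_\tau$ into two halves. Off $P_\tau$, the equation of $H_\tau$ defines $\tau$
locally as a $C^1$ function on $M$, and countably many such functions suffice.
Hence for almost every $\tau$
\begin{equation}\label{ae}
\Hm^2\bigl((N\cap H_\tau)\setminus P_\tau\bigr)=0 .
\end{equation}
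If (\ref{ae}) holds and $P_\tau\not\subset N$, then $H_\tau\setminus N$ is
connected, and ${\bf n}={\bf n}(\tau)$ on it. This cannot happen for two values
$\tau,\tau'$: the spacelike 2-plane $H_\tau\cap H_{\tau'}$ would lie in $N$,
against (\ref{ae}). So $P_\tau\subset N$ for almost every small $\tau$ and,
since $N$ is closed, for every small $\tau$.

On $P_\tau$ the coordinate $x$ is an affine function $x_\tau(t,y)$, depending
continuously on $\tau$. The function $x_0$ is constant. For small $\tau\neq0$
the function $x_\tau$ is not, because ${\bf n}(\tau)$ has a nonzero
$x$-component. By the intermediate value theorem, the projection of $N$ to the
$(t,x,y)$-space contains the nonempty open region between their graphs. This
contradicts $\Hm^3(N)=0$.

So $\zeta$ is locally constant on $D'$. By Proposition 3 it is locally constant
on $M\setminus N$, which is connected. \hfill$\blacksquare$

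\section{Analytic properties of the twisting solutions}

We use Penrose's twistor coordinates for rays [3, Ch.~6]. Put
\[
X=\begin{pmatrix}u&-\bar w\\-w&v\end{pmatrix},\qquad
\pi=\begin{pmatrix}\pi_0\\ \pi_1\end{pmatrix},\qquad
\lambda=X\pi,\qquad Z=(\pi,\lambda)\in\mathbb{C}^4,
\]
where $\pi_1/\pi_0=\zeta$. The Hermitian matrix $K$ corresponding to $k$
satisfies $K\pi=0$, so $Z$, up to a factor, depends only on the ray. For two
rays put
\[
\langle Z',Z\rangle=\pi'^\dagger\lambda-\lambda'^\dagger\pi
=\pi'^\dagger(X-X')\pi .
\]
Suppose this number is zero. If $\pi,\pi'$ are independent, the Hermitian form
$X-X'$ is diagonal in that basis. It is then a real combination of $K$ and
$K'$, so the rays meet. If $\pi=\pi'$, then
$\pi^\dagger\lambda=\pi'^\dagger\lambda'$.

The next proposition takes the place of a condition at infinity. It shows that
one twisting ray keeps all the rays away from a plane in $\mathbb{CP}^3$.

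\vskip 0.4cm
{\bf Proposition 5.} {\it Let $F$ be a null solution on $M$, and suppose that
$F\neq0$, $\zeta=0$ and $\omega>0$ at the origin. Then there are $c,c'>0$ with
\begin{equation}\label{gap}
|\lambda_0+ic\,\pi_0|\geq c'|Z|\qquad\mbox{on all of }D.
\end{equation}}

{\bf Proof}. Near the origin of the hyperplane $v=0$ we take $\pi_0=1$, so that
\[
\zeta=\rho w+bu+o(|u|+|w|),\qquad \lambda_0=u-\zeta\bar w,\qquad \lambda_1=-w,
\]
with constants $b$ and $\rho$, $\im\rho<0$. If $\re\lambda_0=0$, then
$u=O(|w|^2)$ and $\im\lambda_0=-(\im\rho)|w|^2+o(|w|^2)$. Also, the map
$(u,w)\mapsto(\pi^\dagger\lambda,\zeta)$ has the invertible differential
$(du,\rho\,dw+b\,du)$ at the origin. We can therefore choose a small closed
ball $B\subset D$ about the origin of $v=0$ on which this map is injective and
$\lambda_0+ic\neq0$ for every $c>0$.

By compactness, (\ref{gap}) holds for the rays meeting $B$, with any $c>0$ and
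a suitable $c'$. It is enough to find $c>0$ such that $|\lambda_0|\geq2c|Z|$ for
all other rays. If there is none, there are rays $Z_j$ missing $B$ with
$|Z_j|=1$ and
\[
Z_j\to\hat Z=(\hat\pi,\hat\lambda),\qquad \hat\lambda_0=0 .
\]
The numbers $\hat\pi_1,\hat\lambda_1$ are not both zero. Otherwise the complete
rays $Z_j$ would cross $v=0$ at points tending to the origin. Moreover,
$\overline{\hat\pi_1}\hat\lambda_1$ is real, since
$\langle\hat Z,\hat Z\rangle=0$. As $\rho$ is not real, it follows that
$\gamma=\overline{\hat\pi_1}+\rho\,\overline{\hat\lambda_1}\neq0$. For the rays
$Z(u,w)$ through $B$ we have
\[
\langle\hat Z,Z(0,w)\rangle=-\gamma w+o(|w|),
\]
which has winding number 1 on a small circle $|w|=r$. For a large fixed $j$ and
all small $|u|$, the same is true of $\langle Z_j,Z(u,w)\rangle$. This function
thus has a zero in $B$ for every small $u$.

By the injectivity on $B$, at most one of these zeros gives a ray parallel to
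$Z_j$. Any other gives a ray that meets $Z_j$ and differs from it. This is
impossible by Proposition 1. \hfill$\blacksquare$

\vskip 0.4cm
{\bf Proposition 6.} {\it If an entire solution has $\omega>0$ at one point of
$D$, then $\zeta$ is the boundary value, in the sense of the theorem, of a
holomorphic solution of (\ref{sf}) on $T_+$.}

{\bf Proof}. Take the coordinates and the constant $c$ of Proposition 5, and
put
\[
Y=X+ic,\qquad q=\det Y=(t+ic)^2-|{\bf r}|^2,\qquad
h=\frac{\lambda_1+ic\,\pi_1}{\lambda_0+ic\,\pi_0}.
\]
On $M$ we have $|q|\geq c^2$, and $\pi$ is proportional to $Y^{-1}(1,h)^T$. By
Propositions 3 and 5, $h$ is {\it bounded} and continuous on $M\setminus N$,
and it is $C^1$ on $D'$. The operators $L_1,L_2$ annihilate $\zeta$,
$u-\zeta\bar w$ and $\zeta v-w$. Hence on $D'$
\begin{equation}\label{heq}
(\pi_0\partial_{\bar w}+\pi_1\partial_u)h=0,\qquad
(\pi_0\partial_v+\pi_1\partial_w)h=0 .
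\end{equation}

We first show that the functions $\psi_m=h^m/q$, $m=0,1,2$, solve the wave
equation on all of $M$. Locally they are wave functions of the classical kind
considered by Bateman [13]; the difficulty is to cross the zeros of $F$.
Consider the Weyl equations for a column $\eta$,
\begin{equation}\label{weyl}
\partial_{\bar w}\eta_0+\partial_u\eta_1=0,\qquad
\partial_v\eta_0+\partial_w\eta_1=0 .
\end{equation}
Differentiation shows that they are satisfied by both columns of
\[
q^{-1}Y^{-1}=q^{-2}\begin{pmatrix}v+ic&\bar w\\ w&u+ic\end{pmatrix}.
\]
By (\ref{heq}) they are then satisfied on $D'$ by
\[
\eta=q^{-1}Y^{-1}\Bigl(\frac{h^m}{m},\ \frac{h^{m+1}}{m+1}\Bigr)^T,
\qquad m\geq1 .
\]
Each equation (\ref{weyl}) states that a locally bounded vector field has zero
divergence. This remains true, in the sense of distributions, across the
hypersurfaces of Proposition 3, since $\eta$ is continuous there and the
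boundary terms cancel. It also remains true across $N$. Indeed, cover a compact
part of $N$ by finitely many balls with $\sum r_j^3<\varepsilon$. There is a
cutoff function that vanishes on these balls, equals 1 outside the doubled
balls, and has gradient of $L^1$-norm $O(\varepsilon)$. Multiply the test
function by it and let $\varepsilon\to0$.

So (\ref{weyl}) holds on $M$. It gives $\Box\eta=0$, and then the two
components of $\Box(Y\eta)$ reduce to the left sides of (\ref{weyl}). Hence
$\Box\psi_m=0$ for $m\geq1$.

Next we show that $\psi_1$ has only positive frequencies. The spatial Fourier
transform of $\psi_0=1/q$ is a constant multiple of
$|{\bf p}|^{-1}e^{(it-c)|{\bf p}|}$. Thus $\Box\psi_0=0$, and the
$L^2(\mathbb{R}^3)$-norm of $\psi_0$ is finite and independent of $t$. As $h$
is bounded, each $\psi_m$ lies in $L^\infty(\mathbb{R};L^2(\mathbb{R}^3))$.
Therefore
\[
\widehat\psi_m(t,{\bf p})=A_m^+({\bf p})e^{it|{\bf p}|}
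+A_m^-({\bf p})e^{-it|{\bf p}|},\qquad A_0^-=0 .
\]
Averaging $|\widehat\psi_m|^2$ over long time intervals and using Fatou's
lemma, we find $A_m^\pm\in L^2$. In particular the $\psi_m$ have
representatives continuous in $t$ with values in $L^2$, and
\begin{equation}\label{quad}
\psi_1^2=\psi_0\psi_2
\end{equation}
holds in $L^1(\mathbb{R}^3)$ for every $t$.

Take the spatial Fourier transform of (\ref{quad}) at a fixed ${\bf p}$. Each
side is a sum of absolutely convergent integrals
\[
\int A_l^\pm({\bf p}')A_m^\pm({\bf p}-{\bf p}')\,
e^{it(\pm|{\bf p}'|\pm|{\bf p}-{\bf p}'|)}\,d{\bf p}' ,
\]
the two signs being independent. As a function of $t$, each integral is the
Fourier transform of a finite measure on the frequency axis. By the triangle
inequality, this measure is carried by $[-|{\bf p}|,\infty)$ if at least one
sign is plus. If both are minus, it is carried by $(-\infty,-|{\bf p}|)$,
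because the segment from $0$ to ${\bf p}$ has zero volume. Since $A_0^-=0$, the
only term of the second kind is the one containing $A_1^-A_1^-$. A finite
measure is determined by its Fourier transform, so this term vanishes. At $t=0$
this says that the convolution of $A_1^-$ with itself is zero. The inverse
Fourier transform of $A_1^-$ thus has zero square, and $A_1^-=0$.

The Fourier integral of $\psi_1$ now defines a holomorphic function on $T_+$.
There $\im X=(X-X^\dagger)/2i$ is positive definite, so $Y$ is invertible.
Hence $h=q\psi_1$ and the nonzero column $\pi=Y^{-1}(1,h)^T$ extend
holomorphically to $T_+$, and so does $\zeta$.

To identify the boundary values, take a Schwartz function $G$ on $\mathbb{R}^4$
whose Fourier transform equals $e^{-p_0}$ on the cone $p_0=|{\bf p}|$. Then
$\int G=1$, and $\psi_1(t+i\varepsilon,{\bf r})$ is the convolution of $\psi_1$
with $\varepsilon^{-4}G(\cdot/\varepsilon)$. As $\psi_1$ is bounded on $M$ and
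$C^1$ on $D$, these convolutions converge to $\psi_1$ in $C^1_{\rm loc}(D)$.
The same convergence follows for $\pi$ and $\zeta$. Finally, the holomorphic
functions $\pi_0^3L_j\zeta$ tend to zero locally uniformly on $D$. By Schwarz
reflection in $t$ they vanish for $\im t>0$ and ${\bf r}$ in a real open set,
hence on all of $T_+$. \hfill$\blacksquare$

\vskip 0.4cm
{\bf Proposition 7.} {\it Let $\zeta$ be a holomorphic solution of (\ref{sf})
on $T_+$, and let $\varepsilon>0$. Then the solution
$\zeta_\varepsilon(t,{\bf r})=\zeta(t+i\varepsilon,{\bf r})$ on $M$ has
$\omega\geq0$.}

{\bf Proof}. Fix $p=(t+i\varepsilon,{\bf r})$ and rotate the axes so that
$\zeta(p)=0$. The half-plane $p+s\partial_v$, $\im s\geq0$, lies in $T_+$. The
equation $\partial_v\zeta=-\zeta\partial_w\zeta$ shows that $\zeta=0$ on it.
Its $w$-derivative shows that $\rho=\partial_w\zeta$ satisfies
$d\rho/ds=-\rho^2$ there. So $\rho(0)/(1+s\rho(0))$ has no pole with
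$\im s\geq0$. Either $\rho(0)=0$ or $\im\rho(0)<0$. \hfill$\blacksquare$

\vskip 0.4cm
{\bf Proof of the theorem}. By Proposition 2 the solution is null and entire.
If $\omega\equiv0$, Proposition 4 gives $\chi=0$. If $\omega>0$ somewhere,
Proposition 6 gives the extension to $T_+$, and Proposition 7 with
$\varepsilon\to0$ gives $\omega\geq0$ throughout $D$. If $\omega<0$ somewhere,
apply the reflection $y\mapsto-y$. It reverses $\omega$ and conjugates $\zeta$,
and so interchanges the tubes. The three types are distinguished by the twist.

For the last assertion, the rays of a $C^1$ solution of (\ref{sf}) on $M$ are
complete, and the first formula (\ref{ray}) holds along them. The proofs of
Propositions 4--7 then apply with $D=M$ and $N$ empty. \hfill$\blacksquare$

\vskip 0.4cm
\noindent{\it Remark}. If $\chi=\pm1$, Schwarz reflection shows that ${\bf n}$
is not constant on any open set. So an entire solution that admits $F$-adapted
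coordinates in one open subset of $D$ admits them everywhere.

\section{Construction of the solutions and their\\ invariant characteristic}

We treat $\chi=+1$; the other sign follows by reflection. Let
\[
{\cal P}_+=\{[Z]\in\mathbb{CP}^3:\ \im\pi^\dagger\lambda>0\}.
\]
The projective lines contained in ${\cal P}_+$ are the lines $\lambda=X\pi$
with $X\in T_+$. They cover ${\cal P}_+$, since the Hermitian form has
signature $(2,2)$. On the tube, Kerr's construction becomes a global bijection.

\vskip 0.4cm
{\bf Proposition 8.} {\it The holomorphic solutions of (\ref{sf}) on $T_+$
correspond bijectively to the connected, relatively closed, nonsingular complex
surfaces in ${\cal P}_+$ that are tangent to no line contained in ${\cal P}_+$.

Let such a solution be nonconstant and smooth up to $M$; the latter always
holds after a translation $t\mapsto t+i\varepsilon$. Then it is the direction
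of smooth solutions of (\ref{eed}) without zeros and with $\chi=+1$. Their
positive energy density at $t=0$ and their phase on $M$ are arbitrary smooth
functions. The phase can be chosen so that they are nonlinear everywhere.}

{\bf Proof}. The map $T_+\times\mathbb{CP}^1\to{\cal P}_+$,
$(X,[\pi])\mapsto[\pi,X\pi]$, is a surjective submersion. Its fibres are convex
open subsets of the planes spanned by $L_1,L_2$ with $\zeta$ held fixed.
Equations (\ref{sf}) say that the graph of $\zeta$ is tangent to the fibres,
and hence, being closed, is a union of fibres. So it is the preimage of a
closed connected surface, which meets each line once and transversally.

Conversely, the preimage of a surface with the stated properties is closed and
connected. Its projection to $T_+$ is proper and locally biholomorphic, hence a
covering. As $T_+$ is convex, the preimage is a graph.

For the second part, the null forms $\F$ with a given smooth direction are the
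sections of a complex line bundle over $M$, which is trivial. Every ray crosses
$t=0$ once. By Proposition 1 the only remaining equation is (\ref{en}), a
linear equation for the squared modulus along each ray. The modulus at $t=0$
and the phase are therefore free. With $V=(1,{\bf n})$,
\[
i(V)\,d(e^{i\theta}\F)=e^{i\theta}\bigl(i\,(V\theta)\F+i(V)\,d\F\bigr),
\]
where $i(V)$ denotes the inner product. This is nowhere zero if we prescribe
$V\theta$ to be a sufficiently large function. The direction is nonconstant,
and $\omega\geq0$ by Proposition 7, so $\chi=+1$. \hfill$\blacksquare$

\vskip 0.4cm
Together with the theorem, this describes all smooth null solutions without
zeros whose rays are not parallel. Moreover, the direction of every twisting
entire solution is a limit of directions of such solutions.

The number $\chi$ is unchanged by proper orthochronous Poincar\'e
transformations and does not depend on the amplitude or the phase. To see that
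no further discrete invariant exists, we use the Cayley variables
\[
U=(X-i)(X+i)^{-1},\qquad a=(X+i)\pi,\qquad Ua=(X-i)\pi .
\]
The tube becomes the matrix ball $\|U\|<1$, and the points of $M$ become
unitary matrices. A holomorphic map $[a]=\Gamma(U)$ gives a solution of
(\ref{sf}) exactly when
\begin{equation}\label{cay}
[a]=\Gamma(U)\ \mbox{ and }\ U'a=Ua\quad\Longrightarrow\quad\Gamma(U')=[a].
\end{equation}
If $\Gamma$ extends continuously to $\|U\|\leq1$, then $\zeta$ is nonconstant.
Indeed, let $X=sX_0$, with $X_0$ Hermitian and invertible, and let
$s\to\infty$. Then $U\to1$, while for constant $\pi$ the limit $[X_0\pi]$ of
$[a]$ would depend on $X_0$. Constant maps $\Gamma$ give the classical
{\it Robinson congruences} [3, Ch.~6].

\vskip 0.4cm
{\bf Proposition 9.} {\it In the $C^1_{\rm loc}$ topology, the nonconstant
$C^1$ solutions of (\ref{sf}) on $M$ form exactly two path components,
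$\chi=+1$ and $\chi=-1$. Each contains a Robinson congruence.}

{\bf Proof}. Having a point with $\omega>0$, or a point with $\omega<0$, is an
open condition. By the theorem these two open sets partition the space. Let
$\chi=+1$. The path $\zeta_\varepsilon$, $0\leq\varepsilon\leq1/2$, leads to a
nonconstant solution $\Gamma$ that is holomorphic across $M$. The maps
$U\mapsto\Gamma(sU)$, $0\leq s\leq1$, satisfy (\ref{cay}) and continue the path
to a constant $\Gamma$. For $s<1$ they are holomorphic near $\|U\|\leq1$, so
their directions $\zeta$ are nonconstant. The constant maps $\Gamma$ form a
connected family. \hfill$\blacksquare$

\vskip 0.4cm
Each component is infinite-dimensional, in contrast with the Euclidean case
[8]. Let $g$ be any holomorphic function with $|g|<1$ on the ball of radius 2
in $\mathbb{C}^2$. By Rouch\'e's theorem, for $\|U\|<\sqrt2$ the equation
\[
h=g\bigl(U(1,h)^T\bigr)
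\]
has exactly one root in $|h|<1$, and it is simple. Thus $\Gamma=[1:h]$ is
holomorphic, and uniqueness of the root gives (\ref{cay}). Different functions
$g$ give different congruences, since $h=g(b)$ when $U$ has the columns $b,0$.
By Proposition 8, each of them carries everywhere nonlinear solutions of
(\ref{eed}).

Finally, the condition on the exceptional set is sharp. Consider
\[
\zeta_\pm=\frac{w}{v\pm i},\qquad
f_\pm=\frac{e^{iv}}{v\pm i}\,
\exp\Bigl(-\frac{1}{(|\zeta_\pm|^2-1)^2}\Bigr).
\]
Both $\zeta_\pm$ solve (\ref{sf}), with $\rho=1/(v\pm i)$. Their common modulus
is constant along the rays of either. Hence $kf_\pm+\rho f_\pm=if_\pm$, which
implies (\ref{en}), while Maxwell's equations (\ref{max}) would require
$kf+\rho f=0$. Use the upper sign in $|w|^2<1+v^2$ and the lower sign in
$|w|^2>1+v^2$. The two fields vanish to infinite order on the separating
hypersurface. They therefore join to a smooth solution of (\ref{eed}) on $M$,
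nonzero and nonlinear at every point off this hypersurface. Its twist
\[
\omega=\pm\frac{4}{1+v^2+|w|^2}
\]
takes both signs. So in (a) and (d), zero $\Hm^3$-measure cannot be weakened to
locally finite $\Hm^3$-measure. For the same reason the theorem does not extend
to solutions of compact spatial support: each of the two pieces may be
multiplied by a smooth compactly supported function of its rays.

\vskip 1cm
{\bf References}:\\

[1]. Donev, S., Tashkova, M., {\it Extended Electrodynamics: II. Properties and
invariant characteristics of the non-linear vacuum solutions},
arXiv:patt-sol/9710001.

[2]. Donev, S., Tashkova, M., {\it Extended Electrodynamics: A Brief Review},
arXiv:hep-th/0403244.

[3]. Penrose, R., Rindler, W., {\it Spinors and Space-Time}, Vol.~2, Cambridge
University Press, 1986.

[4]. Menon, G., Adhikari, R., {\it Further Results on Null and Force-free
Electromagnetic Fields}, arXiv:2603.14046.

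[5]. Baird, P., Wood, J.C., {\it Harmonic morphisms, conformal foliations and
shear-free ray congruences}, arXiv:dg-ga/9603005.

[6]. Baird, P., Eastwood, M., {\it CR geometry and conformal foliations},
arXiv:1011.4717.

[7]. Holland, J.E., Sparling, G., {\it Null electromagnetic fields and relative
CR embeddings}, arXiv:math-ph/0110041.

[8]. Salamon, S., Viaclovsky, J., {\it Orthogonal complex structures on domains
in $\mathbb{R}^4$}, arXiv:0704.3422.

[9]. Allout, S., Boukholkhal, A.M., Messaci, L., Zeghib, A., {\it Riemannian
geodesic motions and null foliations}, arXiv:2611.17544.

[10]. Coll, B., Ferrando, J.J., {\it On the permanence of the null character of
Maxwell fields}, Gen. Rel. Grav. {\bf 20} (1988), 51.

[11]. Kedia, H., Peralta-Salas, D., Irvine, W.T.M., {\it When do knots in light
stay knotted?}, arXiv:1706.06175.

[12]. Federer, H., {\it Geometric Measure Theory}, Springer, 1969.

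[13]. Bateman, H., {\it The Mathematical Analysis of Electrical and Optical
Wave-Motion}, Cambridge University Press, 1915.

\end{document}
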